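\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{$X_{14}$ and sextic double fivefolds as Bridgeland moduli spaces on $Y_3$}
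\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F08; secondary 14J45, 14D20, 14K30}
\keywords{Bridgeland moduli spaces, Kuznetsov components, cubic threefolds, Abel--Jacobi map}

\begin{abstract}
We determine the Abel--Jacobi fibres of the Bridgeland moduli spaces of $(-7)$-classes and $(-9)$-classes in the Kuznetsov component of a smooth cubic threefold, over explicit and general points respectively. For a $(-7)$-class the smooth fibres are prime Fano threefolds $X_{14}$, and every $X_{14}$ occurs. The discriminant is the divisor of sums of two lines, and the fibre over a pair of skew lines is an explicit Fano threefold with one node. For a $(-9)$-class the general fibre is a double cover of $\PP^5$ branched along a sextic. The complement of the ramification divisor parametrizes Ulrich bundles of rank three, and the sextic is birational to a moduli space of instanton bundles of charge three. It is the counterpart for cubic threefolds of the Coble--Dolgachev sextic of a curve of genus two.
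\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

Let $Y=Y_3$ be a smooth complex cubic threefold, with semiorthogonal decomposition
\[\mathrm{D^b}(Y)=\langle \Ku(Y),\cO_Y,\cO_Y(1)\rangle .\]
The category $\Ku(Y)$ carries a Serre-invariant stability condition $\sigma$ \cite{BLMS,PY}. Its numerical Grothendieck group has the basis
\[v=1-\tfrac13H^2,\qquad w=H-\tfrac12H^2-\tfrac16H^3 .\]
A class $u$ is a $(-r)$-class if $\chi(u,u)=-r$. The possible values of $r$ are $1,3,4,7,9,12,\dots$, and the corresponding moduli space has dimension $r+1$.

The first three moduli spaces are classical. For $r=1$ one finds the Fano surface of lines $\Sigma(Y)$ \cite{PY}, and for $r=3$ the desingularized theta divisor \cite{BBF}. For $r=4$, Liu and Zhang \cite{LZ} and Qin \cite{Qin} found the moduli space of instanton sheaves, which is a blow-up of the intermediate Jacobian $J(Y)$. Liu and Zhang also realized the cases $r=1,4$ by sheaves on a prime Fano threefold $X_{14}$ of degree $14$.

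In these three cases the Abel--Jacobi map is generically injective. From $r=7$ on it is a fibration, and its fibres play the role of moduli spaces of bundles with fixed determinant on a curve. For a curve of genus two, the first of those spaces have well-known projective models. In rank two and odd degree one obtains the Fano threefold $Y_4$ \cite{New,NR}. In rank three and degree zero one obtains a double cover of $\PP^8$ branched along the Coble--Dolgachev sextic \cite{Ort}. We prove the two corresponding statements for $\Ku(Y)$.

Let $J_d$ be the $J(Y)$-torsor of rational equivalence classes of one-cycles of degree $d$. To an instanton bundle $E$ of charge two one associates a linear section $X(Y,E)$ of $\mathrm{Gr}(2,6)$, which is a threefold $X_{14}$ (see Section~\ref{sec-known}).

\begin{theorem}[Theorems \ref{thm-smooth} and \ref{thm-nodal}]\label{main7}
Consider the morphism
\[\Phi\colon \mathcal{M}_\sigma(\Ku(Y),v+w)\to J_2,\qquad \Phi(A)=2H^2-c_2(A).\]
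\begin{enumerate}
\item For every instanton bundle $E$ of charge two, the fibre over $c_2(E)$ is isomorphic to $X(Y,E)$.
\item For every pair of skew lines $\ell,m\subset Y$, the fibre over $\ell+m$ is a Fano threefold of degree $14$ whose only singularity is a node. It is given by the equations \eqref{eq-nodal}.
\item The set of critical values of $\Phi$ is the divisor $\Sigma(Y)+\Sigma(Y)\subset J_2$.
\end{enumerate}
\end{theorem}

Since every $X_{14}$ has the form $X(Y,E)$, we obtain:

\begin{corollary}
Every smooth prime Fano threefold of degree $14$ is a fine moduli space of $\sigma$-stable objects on a cubic threefold, with fixed numerical class and fixed second Chern class in the Chow group.
\end{corollary}

We turn to $(-9)$-classes. These are not primitive, and the moduli spaces are singular.

\begin{theorem}[Section \ref{sec-sextic}]\label{main9}
Let $M_c$ be the fibre of $c_2\colon\mathcal{M}^{ss}_\sigma(\Ku(Y),3v)\to J_3$ over a general point $c$.
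\begin{enumerate}
\item $M_c$ is a double cover of $\PP^5$ branched along an irreducible sextic hypersurface $\mathcal{B}_c$.
\item The complement of the ramification divisor consists of the bundles $A$ such that $A(1)$ is an Ulrich bundle of rank three. On it the covering involution is $A\mapsto A^\vee$.
\item The singular locus of $M_c$ is its strictly semistable locus, which is an image of $\Sigma(Y)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-inst}
Let $\mathcal{I}_3$ be the nine-dimensional component of the moduli space of instanton bundles of charge three on $Y$ constructed in \cite{Fae}. The general fibre of $c_2\colon\mathcal{I}_3\to J_3$ is birational to the sextic fourfold $\mathcal{B}_c$.
\end{corollary}

The Serre functor, the shift and a duality act transitively on the $(-7)$-classes and on the $(-9)$-classes. So the choice of $v+w$ and $3v$ is no restriction.

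\subsection{Related work}

Li, Lin, Pertusi and Zhao \cite{LLPZ} proved that all moduli spaces in $\Ku(Y)$ are irreducible. For primitive classes with $r\geq7$ they proved that the general Abel--Jacobi fibre is a smooth Fano variety. For $r=7$ this fibre was known to be birational to $Y$, by the work of Iliev and Markushevich on rational quartics \cite{IM}.

Jacovskis, Liu and Zhang \cite{JLZ} embedded $X_{14}$ in a Bridgeland moduli space as a Brill--Noether locus. Together with \cite{LLPZ}, this already points to Theorem~\ref{main7}(1) for a general $X_{14}$. Our proof is independent of \cite{JLZ} and applies to every $X_{14}$. It uses the Pfaffian construction in the form given by Kuznetsov \cite{Kuz04}. Nonfactorial Fano threefolds with one node are classified in \cite{KP}; Theorem~\ref{main7}(2) realizes such threefolds as moduli spaces.

Ulrich bundles on $Y$ were studied through $\Ku(Y)$ in \cite{LMS,FP}. The involution in Theorem~\ref{main9} comes from the duality that Kuznetsov introduced for instantons \cite{Kuz12}. We know of no earlier projective model for these moduli spaces.

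\subsection{Further questions}

Theorem~\ref{main7} does not describe the fibres over two surfaces in $J_2$, formed by the classes of conics and by the classes $2\ell$. Theorem~\ref{main9} treats general $c$ only. It would be interesting to find the remaining fibres. One may also ask for the dual variety of $\mathcal{B}_c$, since the Coble--Dolgachev sextic is dual to the Coble cubic \cite{Ort}.

\subsection{Structure of the paper}

Section~\ref{sec-prelim} collects the known results that we use. In Section~\ref{sec-quartics} we show that rational quartics give stable objects. We treat the smooth fibres for the $(-7)$-class in Section~\ref{sec-smooth}, and the nodal ones in Section~\ref{sec-nodal}. Section~\ref{sec-sextic} deals with the $(-9)$-class and depends only on Section~\ref{sec-prelim}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $Y=\{F=0\}\subset\PP(V)=\PP^4$. We write $L$ and $P$ for the classes of a line and a point, $A^\vee$ for the derived dual, and $\mathrm{L}_\cO A=\cone(\RG(A)\otimes\cO_Y\to A)$. Riemann--Roch reads
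\[\chi(r+cH+dL+pP)=r+2c+d+p.\]

\subsection{The stability condition}

The Serre functor of $\Ku(Y)$ is $\sS(A)=\mathrm{L}_\cO(A(1))[1]$, and $\sS^3\cong[5]$ \cite{Kuz04}. The stability conditions $\sigma(\alpha,-\frac12)$ of \cite{BLMS}, for $0<\alpha<\frac12$, are Serre-invariant \cite{PY}. All Serre-invariant stability conditions lie in one $\widetilde{\mathrm{GL}}{}^+_2(\mathbb{R})$-orbit \cite{FP}.

Put $\zeta=e^{\pi i/3}$. We choose $\sigma=(\cP,Z)$ in this orbit such that $Z(v)=1$, $Z(w)=1+\zeta$, and ideal sheaves of lines have phase $0$. Then $\sS$ increases phases by $\frac53$, and
\begin{equation}\label{eq-euler}
\chi(a,b)=\tfrac{2}{\sqrt3}\,\mathrm{Im}\big(\zeta^{-1}\overline{Z(a)}Z(b)\big).
\end{equation}
By Serre duality, semistable objects satisfy $\Ext^i(A,B)=0$ for $i\geq2$ as soon as $\phi(B)>\phi(A)-\frac13$.

For a line $m\subset Y$ we put
\[N_m=\ker(\cO_Y^3\to I_m(1))\cong\sS(I_m)[-2],\qquad B_m=I_m^\vee(-1)[1]\cong\sS^{-1}(I_m)[2].\]
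These are stable of phases $-\frac13$ and $\frac13$. The class of $B_m$ is $w-v$, and $c_2(B_m)=H^2-m$.

The functor $\sD(A)=\mathrm{L}_\cO(A^\vee)$ is an involutive anti-autoequivalence of $\Ku(Y)$ \cite[Section 3]{Kuz12}. It fixes $I_m$ and sends $w$ to $3v-w$. By the uniqueness statement above it preserves semistability, and hence preserves $\cP(0)$.

\subsection{Known moduli spaces}\label{sec-known}

We use the following results.

\begin{enumerate}
\item[(F1)] The stack of semistable objects of a given class and phase is smooth, and has a proper good moduli space \cite{BLMNPS}. This space is irreducible. For the class $v+w$ it is a smooth projective fine moduli space of dimension $8$, and $\Phi$ is surjective with connected fibres \cite[Section 1.2 and Corollary 3.9]{LLPZ}.

\item[(F2)] The objects of $\cP(0)$ of class $v$ are the sheaves $I_\ell$ \cite{PY}. Those of class $2v$ are the instanton sheaves, that is, the Gieseker-semistable sheaves of this class \cite[Theorem 1.6]{LZ}. The map $c_2\colon M^{inst}_Y\to J_2$ is the blow-up along the surface $\{H^2-\ell:\ell\in\Sigma(Y)\}$ \cite{Dru,Bea}. The fibre over $H^2-\ell$ is the plane of conics residual to $\ell$. In it, a smooth conic gives a stable sheaf, and a singular conic $n_1+n_2$ gives $I_{n_1}\oplus I_{n_2}$. The instanton bundles correspond to the open set $J_2^\circ=J_2\setminus(\Sigma(Y)+\Sigma(Y))$.

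\item[(F3)] An instanton bundle $E$ determines a vector space $W$ of dimension $6$ and an embedding $V\subset\Lambda^2W^*$ for which $F$ is the Pfaffian. On $Y$ there is an exact sequence
\[0\to E(-2)\to W\otimes\cO_Y(-1)\to W^*\otimes\cO_Y\to E(1)\to0 .\]
The variety $X(Y,E)\subset\mathrm{Gr}(2,W)$ of subspaces isotropic for $V$ is a smooth prime Fano threefold of degree $14$. All such threefolds arise in this way \cite{Bea,Kuz04}.

\item[(F4)] If $A(1)$ is an Ulrich bundle of rank $n$, then $A\in\cP(0)$ and $A$ has class $nv$. Such bundles exist for every $n\geq2$ \cite{LMS,FP}.
\end{enumerate}

\subsection{Families with constant second Chern class}

Let $\pi$ denote the projection from $Y\times T$ to $T$, for any base $T$.

\begin{lemma}\label{lem-curve}
Let $\cA$ be a family of semistable objects of class $u$ over a smooth projective curve $T$. Assume that $c_2(\cA_t)$ is constant in the Chow group. Then $\ch(\cA)=u+e\cdot[\mathrm{pt}]$ with $e\in\mathbb{Q}v+\mathbb{Q}w$, and
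\[\deg\det R\pi_*(\cA^\vee\otimes\cA)=\chi(u,e)-\chi(e,u)\leq0 .\]
Equality holds only if $T$ is contracted in the moduli space.
\end{lemma}

\begin{proof}
The K\"unneth component of $\ch(\cA)$ in $H^3(Y)\otimes H^1(T)$ vanishes, because the Abel--Jacobi map of $T$ is constant. The direct image of $\cA$ on $Y$ lies in $\Ku(Y)$ and has class $e$ modulo $u$. This gives the form of $\ch(\cA)$, and the degree follows from Grothendieck--Riemann--Roch. By \eqref{eq-euler} the degree is a positive multiple of $\mathrm{Im}(Z(e)/Z(u))$. Now apply the positivity lemma of Bayer and Macr\`i \cite[Lemma 3.3]{BM}; see \cite{BLMNPS} for admissible subcategories.
\end{proof}

On the stable locus, the determinant in Lemma~\ref{lem-curve} is the canonical bundle of the moduli space.

\section{Rational quartics as stable objects}\label{sec-quartics}

In Sections \ref{sec-quartics}--\ref{sec-nodal} we put $M=\mathcal{M}_\sigma(\Ku(Y),v+w)$ and $M_c=\Phi^{-1}(c)$. We take its objects with phase in $(0,\frac13)$.

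A \emph{normal quartic} is a Cohen--Macaulay curve $\Gamma\subset Y$ with $I_\Gamma(1)\in\Ku(Y)$. Such a curve has degree $4$ and arithmetic genus $0$, and $I_\Gamma(1)$ has class $v+w$.

\begin{lemma}\label{lem-stable}
If $\Gamma$ is a normal quartic, then $A=I_\Gamma(1)$ is $\sigma$-stable.
\end{lemma}

\begin{proof}
We first consider tilt stability at $(\alpha,\beta)=(\frac12,-\frac12)$, with the conventions of \cite{BLMS,LZ}. For an object of rank $r$ with $c_1=cH$, put
\[d=c+\tfrac r2,\qquad n=H\ch_2+\tfrac32c\in\mathbb{Z}.\]
The tilt slope is $n/(3d)$, and the Bogomolov inequality is $9d^2\geq6rn+\frac94r^2$. For $A$ we have $d=\frac32$ and $n=-1$.

Suppose that $A$ is not tilt-stable. Then it has a tilt-semistable subobject $G$ with $d\in\{\frac12,1\}$ and $n\geq-\frac23d$, hence $n\geq0$. The object $G$ is a torsion-free sheaf. We have $r\geq1$ and $r\equiv2d\pmod2$, so the Bogomolov inequality forces $r=2d$, $c=0$ and $n=0$.

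All Harder--Narasimhan slopes of $G$ exceed $-\frac12$ and $r\leq2$. So $G$ is slope-semistable with $\ch_1=\ch_2=0$. As $Y$ is simply connected, \cite[Theorem 2]{Sim} shows that $G$ is trivial outside a finite set. The nonzero map $G\to I_\Gamma(1)$ then gives a linear form vanishing on $\Gamma$, a contradiction.

By openness, $A$ is tilt-stable for some $\alpha<\frac12$. Its slope is negative, so $A[1]$ lies in the heart of $\sigma(\alpha,-\frac12)$. A subobject of $A[1]$ is an extension of an object of positive tilt slope by $A'[1]$, where $A'$ is a subobject of $A$ in the tilted heart. Its phase is therefore at most that of $A[1]$. So $A$ is semistable, and it is stable because $v+w$ is primitive.
\end{proof}

The Hilbert scheme of curves in $Y$ is the moduli space of their ideal sheaves. Hence normal quartics form an open subset of $M$.

\begin{lemma}\label{lem-submersion}
The morphism $\Phi$ is smooth at every normal quartic $\Gamma$ that is a local complete intersection.
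\end{lemma}

\begin{proof}
Consider the sequence $0\to N_{\Gamma/Y}(-2)\to N_{\Gamma/\PP^4}(-2)\to\cO_\Gamma(1)\to0$. For smooth $\Gamma$, Welters \cite[Lemma 2.8]{Wel} identifies the codifferential of $\Phi$ with the connecting map
\[V^*=H^0(\cO_\Gamma(1))\to H^1(N_{\Gamma/Y}(-2))=H^0(N_{\Gamma/Y})^*.\]
Both maps are morphisms of vector bundles over the locus of local complete intersections. Smooth curves are dense there by (F1), so the identification holds for our $\Gamma$.

It remains to show that $H^0(N_{\Gamma/\PP^4}(-2))=0$. The homogeneous ideal $I\subset R=\mathrm{Sym}\,V^*$ of $\Gamma$ is $2$-regular, so it is generated by quadrics with linear syzygies. A section of $N_{\Gamma/\PP^4}(-2)$ gives a functional $I_2\to H^0(\cO_\Gamma)=\CC$. This functional respects the linear syzygies, because $\Gamma$ spans $\PP^4$. It therefore defines a graded homomorphism $I\to R(-2)$. This is zero since $\Hom_R(I,R)=R$.
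\end{proof}

\section{$X_{14}$ as Bridgeland moduli space}\label{sec-smooth}

Fix an instanton bundle $E$ and put $X=X(Y,E)$. For $[U]\in X$, contraction with the forms in $V$ gives a $4\times2$ matrix of linear forms
\[\psi_U\colon U\otimes\cO_{\PP^4}(-1)\to U^\perp\otimes\cO_{\PP^4}.\]
Let $\Gamma_U\subset\PP^4$ be the scheme defined by its $2\times2$ minors.

\begin{lemma}\label{lem-GammaU}
For every $[U]\in X$, the scheme $\Gamma_U$ is a normal quartic in $Y$, and $\Phi(I_{\Gamma_U}(1))=c_2(E)$.
\end{lemma}

\begin{proof}
Since $U$ is isotropic, the Pfaffian lies in the ideal of these minors. Thus $\Gamma_U\subset Y$.

The matrix $\psi_U$ vanishes nowhere. Indeed, if it vanished at $a\in Y$, then $U=\ker a$. The tangent space to the Pfaffian hypersurface at $a$ consists of the forms vanishing on $\ker a$. It would contain $V$, and $Y$ would be singular at $a$.

The kernel of $\psi_U$ therefore defines a morphism $\Gamma_U\to\PP(U)$. Its fibres are linear subspaces of $Y$, hence points or lines. Only finitely many are lines, because $\Sigma(Y)\subset J_1$ contains no rational curve. So $\Gamma_U$ has the expected dimension one, and it has the Eagon--Northcott resolution
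\[0\to\cO(-4)^3\to\cO(-3)^8\to\cO(-2)^6\to\cO\to\cO_{\Gamma_U}\to0 .\]
It follows that $\Gamma_U$ is a normal quartic.

Let $N$ be the cokernel of $\psi_U|_Y$. It is torsion-free of rank two, with $c_2(N)=3H^2$. The inclusion $U^\perp\subset W^*$ induces a map $N\to E(1)$. Its cokernel is the cokernel of $(W/U)\otimes\cO(-1)\to U^*\otimes\cO$, which is a line bundle on $\Gamma_U$. In particular $N\to E(1)$ is injective, and
\[c_2(E)+H^2=c_2(E(1))=3H^2-\Gamma_U . \qedhere\]
\end{proof}

\begin{theorem}\label{thm-smooth}
The morphism $\Phi$ is smooth over $J_2^\circ$. For $c=c_2(E)$, the map $U\mapsto I_{\Gamma_U}(1)$ is an isomorphism $f\colon X(Y,E)\to M_c$.
\end{theorem}

\begin{proof}
The curves $\Gamma_U$ form a flat family, so $f$ is a morphism by Lemmas \ref{lem-stable} and \ref{lem-GammaU}.

We claim that $f$ is injective on the complement of the lines of $X$, which is a dense open set. Take $[U]$ in this set and $0\neq u\in U$. The map $V\to U^\perp$, $a\mapsto a(u,-)$, is surjective. Otherwise its image would annihilate a three-dimensional space $U'\supset U$, and the planes in $U'$ containing $u$ would form a line of $X$ through $[U]$.

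Hence the kernel of $V\otimes\cO\to U^\perp\otimes\cO(1)$ on $\PP(U)$ is $\cO(-4)$, and $\Gamma_U\cong\PP(U)$ is a smooth quartic. The subbundle $E(-1)\subset W\otimes\cO_Y$ has degree $-8$ on $\Gamma_U$ and contains $\cO_{\PP(U)}(-1)$. This is its only line subbundle of degree $-1$, and its fibres span $U$. The claim follows. Since $X$ has Picard rank one, $f$ is finite and birational onto its image.

Now let $E$ vary. \'Etale locally on $J_2^\circ$, the threefolds $X(Y,E)$ form a smooth projective family, which maps to $M$ over $J_2^\circ$. The union of the images is closed in $\Phi^{-1}(J_2^\circ)$ and has dimension $8$. By (F1) it is all of $\Phi^{-1}(J_2^\circ)$. So $f$ is surjective. The differential of $\Phi$ is surjective at every point of the image, because the family is smooth over $J_2^\circ$. Thus $f$ is a finite birational morphism onto a smooth variety, and hence an isomorphism.
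\end{proof}

\section{Nodal Fano threefolds as Bridgeland moduli spaces}\label{sec-nodal}

Fix skew lines $\ell,m\subset Y$, and let $\Lambda$ be the hyperplane that they span. The cubic surface $S=Y\cap\Lambda$ has isolated singularities and is not a cone. So it contains finitely many lines.

\subsection{The threefold $X_{\ell,m}$}

Choose coordinates $(x_0,x_1,y_0,y_1,z)$ with $\ell=\{y=z=0\}$ and $m=\{x=z=0\}$. Write
\[F=F_{21}+F_{12}+z(F_{20}+F_{11}+F_{02})+z^2(F_{10}+F_{01})+z^3F_{00},\]
where $F_{ij}$ has bidegree $(i,j)$ in $(x,y)$.

A plane $\Pi\supset\ell$ is given by a point $(y:a)\in\PP^2$, and a plane $\Pi'\supset m$ by a point $(x:b)\in\PP^2$. Let $C\subset\Pi$ and $C'\subset\Pi'$ be the residual conics. If $(a,b)\neq(0,0)$, the two planes meet in the single point $p=(ax:by:ab)$. We have $F(p)=ab(af+bg)$, where
\[f=F_{21}+aF_{20}+bF_{11}+abF_{10}+b^2F_{01}+ab^2F_{00},\qquad g=F_{12}+bF_{02}.\]
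Thus $C$ and $C'$ both pass through $p$ exactly on
\[X^\circ=\{af+bg=0,\ (a,b)\neq(0,0)\}\subset\PP^2\times\PP^2 .\]
This is an open subset of the blow-up of $Y$ along $\ell\cup m$, so it is smooth and irreducible.

Consider the $\PP^1$-bundle over $\PP^2\times\PP^2$ with fibre coordinates $(s:t)$, where $t/s$ has bidegree $(1,1)$. Define $\widehat X$ in it by
\begin{equation}\label{eq-nodal}
tb=sf,\qquad ta=-sg .
\end{equation}

\begin{lemma}\label{lem-model}
The threefold $\widehat X$ is smooth. Contracting the quadric surface $Q=\widehat X\cap\{s=0\}$ gives a Fano threefold $X_{\ell,m}$ of degree $14$ with one node. It contains $X^\circ$ as an open subset whose complement has dimension one.
\end{lemma}

\begin{proof}
Outside $\{a=b=0\}$, the scheme $\widehat X$ is $X^\circ$. The rest consists of $Q$ and the fibres over the solutions of $F_{21}=F_{12}=0$ in $\PP^1\times\PP^1$. These solutions correspond to the lines of $S$ meeting $\ell$ and $m$, so there are finitely many.

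Near $Q$ we put $t=1$ and solve for $a,b$. So $\widehat X$ is smooth there. At a singular point with $a=b=0$ and $s=1$, there would be $(\mu,\nu)\neq(0,0)$ with
\[\mu\,dF_{21}+\nu\,dF_{12}=0,\qquad \mu F_{20}+\nu t=0,\qquad \mu(F_{11}-t)+\nu F_{02}=0 .\]
The last two equations give $\mu^2F_{20}+\mu\nu F_{11}+\nu^2F_{02}=0$. Then $Y$ is singular at $(\mu x:\nu y:0)$, a contradiction.

Let $h,h'$ be the two hyperplane classes and let $\xi$ be the class of $\{t=0\}$. The system $|\xi|$ contracts exactly the divisor $\{s=0\}$, whose class is $\xi-h-h'$. So $Q$ has normal bundle $\cO(-1,-1)$ and is contracted to a node. Adjunction gives $K_{\widehat X}=-\xi+Q$. Hence $-K_{X_{\ell,m}}$ is ample, of degree $\xi^3(\xi+h)(\xi+h')=6+6+2=14$.
\end{proof}

\subsection{Identification with the fibre}

For a point of $X^\circ$, put $\Gamma=C\cup C'$. The sequence
\[0\to\cO_\Gamma\to\cO_C\oplus\cO_{C'}\to\cO_p\to0\]
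shows that these curves form a flat family of normal quartics, of class $2H^2-\ell-m$. We obtain a quasi-finite and generically injective morphism
\[j\colon X^\circ\to M_{\ell+m}.\]
Let $N$ be the closure of its image.

\begin{lemma}\label{lem-boundary}
The set $N\setminus j(X^\circ)$ has dimension at most one.
\end{lemma}

\begin{proof}
By Serre duality, $\Hom(I_\Gamma(1),B_m)$ is dual to $H^1(I_\Gamma\otimes^{\mathrm{L}}\cO_m)$. This is nonzero for general $\Gamma=C\cup C'$, since $C'$ meets $m$ twice. By semicontinuity, every $A\in N$ has a nonzero map to $B_m$.

We work in the heart $\cP([0,1))$. Here $Z(A)=2+\zeta$ and $Z(B_m)=\zeta$ have the smallest positive imaginary part. The image of $A\to B_m$ has positive phase, so it has the same imaginary part. The cokernel then lies in $\cP(0)$, and it vanishes because $B_m$ is stable. Hence there is an exact sequence
\begin{equation}\label{eq-ext}
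0\to E\to A\to B_m\to0
\end{equation}
with $E\in\cP(0)$ of class $2v$ and $c_2(E)=H^2-\ell$. By (F2), the S-equivalence class of $E$ is given by a conic $C$ residual to $\ell$.

The sheaf $I_m$ is not a Jordan--H\"older factor of $E$, so $\Ext^2(B_m,E)=\Hom(E,I_m)^*=0$. By \eqref{eq-euler} we get $\dim\Ext^1(B_m,E)=2$. In the same way $\dim\Ext^1(B_m,I_n)=1$ for each line $n\subset C$.

Let $T_C\subset M$ be the set of stable extensions \eqref{eq-ext} with given $C$. It contains $j(X_C^\circ)$, where $X^\circ_C$ is the fibre of $X^\circ$ over $C$, whenever $C$ is reduced. To see this, note that the inclusion $I_C(1)\supset I_\Gamma(1)$ and the inclusion $I_{C'}(1)\supset I_\Gamma(1)$ have cokernels supported on $C'$ and $C$. The conic $C'$ is linked to $m$ by a plane, so $\mathrm{L}_\cO(I_{C'}(1))=\cone(\cO_Y^2\to I_{C'}(1))\cong B_m$. The kernel of the resulting map $I_\Gamma(1)\to B_m$ is therefore $\ker(\cO_Y^2\to I_{p/C}(1))$. This sheaf fails to be locally free exactly along $C$, as required. We now distinguish three cases.

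\begin{itemize}
\item If $C$ is smooth, then $E$ is unique. So $T_C$ is irreducible of dimension at most one.
\item If $C=n_1+n_2$ with $n_1\neq n_2$, then $\dim\Ext^1(I_{n_i},I_{n_k})=1$ for $i\neq k$. The two nonsplit sheaves $E$ each give an irreducible set of dimension at most one. The split sheaf gives a finite set, since its automorphism group has finitely many orbits on $\Ext^1(B_m,E)$.
\item If $C=2n$, the sheaves $E$ depend on one parameter. For each of them, $\mathrm{Aut}(E)$ has finitely many orbits on $\Ext^1(B_m,E)$. So $\dim T_C\leq1$.
\end{itemize}

Suppose that $C$ is reduced and $\Pi\not\subset\Lambda$. Then $X^\circ_C\cong C$, and $j(X_C^\circ)$ is a complete curve with as many components as $C$. So $T_C\setminus j(X^\circ_C)$ is empty if $C$ is smooth, and finite if $C$ is a line pair.

For a general $\Pi\subset\Lambda$, the conic $C$ is smooth and $X_C^\circ$ is an affine line. So the difference is again finite.

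Only finitely many conics remain, since a conic bundle with smooth total space over $\PP^2$ has finitely many double lines. The lemma follows.
\end{proof}

\begin{theorem}\label{thm-nodal}
The fibre $M_{\ell+m}$ is isomorphic to $X_{\ell,m}$. The set of critical values of $\Phi$ is $\Sigma(Y)+\Sigma(Y)$.
\end{theorem}

\begin{proof}
Let $X^{\circ\circ}\subset X^\circ$ be the open set where $p$ is a smooth point of both conics. Its complement has dimension at most one. Indeed, the singular points of the fibres of each of the two conic bundles form a curve, and $S$ is generically smooth along $\ell$ and $m$.

On $X^{\circ\circ}$ the curve $\Gamma$ is a local complete intersection. By Lemma~\ref{lem-submersion}, $M_{\ell+m}$ is smooth of dimension three along $j(X^{\circ\circ})$. By Zariski's main theorem, $j$ is an open immersion on $X^{\circ\circ}$. By Lemma~\ref{lem-boundary}, the complement of its image in $N$ has dimension at most one.

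Any other irreducible component of $M_{\ell+m}$ therefore meets $N$ in dimension at most one. But $M_{\ell+m}$ is connected by (F1), and it is locally defined by five equations in a smooth eightfold. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2}, it is locally connected in dimension two. So there is no other component.

Thus $M_{\ell+m}$ is a local complete intersection threefold, smooth outside a curve, and hence normal. Its anticanonical bundle has positive degree on every curve, by Lemma~\ref{lem-curve}.

The normal Gorenstein threefolds $M_{\ell+m}$ and $X_{\ell,m}$ are isomorphic in codimension one, and both have nef anticanonical class. By the negativity lemma, the pullbacks of these classes to a common resolution agree. Both projections from the resolution then contract exactly the curves of degree zero. Hence $M_{\ell+m}\cong X_{\ell,m}$.

The set of critical values of $\Phi$ is closed and contains $\ell+m$ for all skew pairs. It is disjoint from $J_2^\circ$ by Theorem~\ref{thm-smooth}. This gives the last assertion.
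\end{proof}

\section{Sextic double fivefolds as Bridgeland moduli spaces}\label{sec-sextic}

From now on, $\mathfrak{M}$ is the stack of objects of $\cP(0)$ of class $3v$, with universal object $\cA$ and good moduli space $M$. The fibres of $c_2$ over a general point $c\in J_3$ are $\mathfrak{M}_c$ and $M_c$.

We show that $M_c$ is a Fano fivefold with anticanonical class divisible by three, and that the fixed locus of $\sD$ is an anticanonical divisor. The quotient by $\sD$ then has index six, which forces it to be $\PP^5$.

\subsection{The Ulrich locus}

\begin{lemma}\label{lem-amplitude}
If $A\in\cP(0)$, then $\Ext^i(A,\cO_Y)=0$ for $i\neq0,1$.
\end{lemma}

\begin{proof}
Let $G\in\Ku(Y)$ represent $\Hom(-,\cO_Y)$ on $\Ku(Y)$. It suffices to show that the phases of $G$ lie in $[0,\frac23]$.

Fix a line $m$. For $s\in\frac13\mathbb{Z}$, let $K_s$ be the shift of $N_m$, $I_m$ or $B_m$ that has phase $s$. We have
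\[\RHom(N_m,\cO_Y)=\CC^3,\quad \RHom(I_m,\cO_Y)=\CC\oplus\CC[-1],\quad \RHom(B_m,\cO_Y)=\CC^3[-1].\]
So $\Hom(K_s,G)\neq0$ implies $-1\leq s\leq0$.

Let $T$ be the first Harder--Narasimhan factor of $G$, of phase $t$. Choose $s\in[t-\frac23,t-\frac13)$. Then $\chi(K_s,T)>0$ by \eqref{eq-euler}, and $\Ext^i(K_s,T)=0$ for $i\neq0,1$. So $\Hom(K_s,T)\neq0$. By comparing phases, this space injects into $\Hom(K_s,G)$. Hence $s\leq0$ and $t\leq\frac23$.

If $T$ is the last factor, of phase $t$, choose $s\in(t+\frac13,t+\frac23]$. The same argument gives $\Hom(G,K_s)\neq0$. By Serre duality $\Hom(K_{s-5/3},G)\neq0$. Hence $s\geq\frac23$ and $t\geq0$.
\end{proof}

Put $\cV=R\pi_*\cA^\vee$. This complex has rank zero, and its fibres have cohomology in degrees $0$ and $1$ by Lemma~\ref{lem-amplitude}. So $(\det\cV)^{-1}$ has a canonical section, which vanishes exactly where $\Hom(A,\cO_Y)\neq0$. Let $R$ be its zero scheme.

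Outside $R$ we have $\RG(A(-i))=0$ for $i=0,1,2$. The direct image of $A(1)$ under a finite linear projection to $\PP^3$ is then a sum of shifts of $\cO$. So the cohomology sheaves of $A(1)$ are Ulrich bundles. By (F4) and semistability, $A(1)$ is itself an Ulrich bundle. Conversely, every Ulrich bundle of rank three gives a point outside $R$. In particular $R$ is a divisor.

Fix a line $m$. We consider three line bundles on $\mathfrak{M}$:
\[\lambda=\big(\det R\pi_*(\cA\otimes^{\mathrm{L}}\cO_m(-1))\big)^{-1},\qquad \cO(R)=(\det\cV)^{-1},\qquad \omega=\det R\pi_*(\cA^\vee\otimes\cA).\]
The summands of a polystable object have classes proportional to $v$. Hence its automorphism group acts trivially on the fibres of all three bundles. So they descend to $M$ \cite[Theorem 10.3]{Alp}, and so does the divisor $R$.

For a family over a curve as in Lemma~\ref{lem-curve}, write $e\equiv kw$ modulo $v$. Riemann--Roch gives
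\begin{equation}\label{eq-degrees}
\deg\lambda=-k,\qquad\deg\cO(R)=-3k,\qquad\deg\omega=3k .
\end{equation}

\begin{proposition}\label{prop-fano}
$M_c$ is an irreducible projective fivefold with Gorenstein canonical singularities. The bundle $\lambda$ is ample on it, and $-K_{M_c}\sim R_c\sim3\lambda$, where $R_c=R|_{M_c}$. The singular locus of $M_c$ is the strictly semistable locus, an image of $\Sigma(Y)$.
\end{proposition}

\begin{proof}
The strictly semistable locus of $M$ is the image of $\Sigma(Y)\times M^{inst}_Y$. By (F2), this product maps onto $J_3$, with general fibre isomorphic to $\Sigma(Y)$. So the finite part of the Stein factorization of $M\to J_3$ has a rational section. As $M$ is irreducible, $M_c$ is connected.

By generic smoothness, $\mathfrak{M}_c$ is smooth. Its good moduli space $M_c$ is \'etale locally a reductive quotient of a smooth variety \cite{AHR}. So it is normal and has rational singularities \cite{Bou}. Its stable locus is smooth of dimension five, and the complement has dimension at most two. Thus $\omega$ is the canonical sheaf, and the singularities are Gorenstein and canonical.

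Consider a point $I_n\oplus E$ with $E$ locally free. The two spaces of extensions between the summands have dimension two. So the local model of $M$ is $\CC^7\times\{x_1x_2=x_3x_4\}$. The map $c_2$ is a submersion on the first factor, so $M_c$ is singular at this point. Such points are dense in the strictly semistable locus of $M_c$.

Every curve in $M_c$ lifts to $\mathfrak{M}_c$ after a finite cover. By Lemma~\ref{lem-curve} and \eqref{eq-degrees}, $\lambda$ has positive degree on every curve, and $-K_{M_c}\equiv R_c\equiv3\lambda$.

Ulrich bundles of rank three are the cokernels of the $9\times9$ matrices $\varphi$ of linear forms that admit a matrix of quadrics $\psi$ with $\varphi\psi=F\cdot\mathrm{Id}$. Their stack is therefore the quotient of an affine scheme by $\mathrm{GL}_9\times\mathrm{GL}_9$. So $M_c\setminus R_c$ is affine and nonempty, and $R_c$ is big.

By the basepoint-free theorem, $\lambda$ is semiample. (The proof of \cite[Theorem 3.3]{KM} takes place on a projective resolution, and so applies to proper algebraic spaces.) The associated morphism contracts no curve. Hence $\lambda$ is ample and $M_c$ is projective. Finally, numerical and linear equivalence of Cartier divisors agree on a Fano variety with canonical singularities.
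\end{proof}

\subsection{The fixed locus of the duality}

The functor $\sD$ preserves $c_2$, so it induces an involution of $M_c$. Outside $R$ it is $A\mapsto A^\vee$.

\begin{proposition}\label{prop-fixed}
The divisor $R_c$ is reduced, and it is the fixed locus of $\sD$ on $M_c$.
\end{proposition}

\begin{proof}
We have
\[R\pi_*(\cA^\vee\otimes\sD\cA)=\cone\big(\cV\otimes\cV\to R\pi_*(\cA^\vee\otimes\cA^\vee)\big).\]
Exchanging the two factors splits this complex as $\cS^+\oplus\cS^-$, where
\[\cS^-=\cone\big(\Lambda^2\cV\to R\pi_*\Lambda^2\cA^\vee\big).\]
Both $A$ and $\sD A$ lie in $\cP(0)$, so the fibres of $\cS^\pm$ have cohomology in degrees $0$ and $1$. Outside $R$ we have $\cV_A=0$, and $\Lambda^2A^\vee\cong A$ is acyclic. So $\cS^-$ has rank zero, and $(\det\cS^-)^{-1}$ has a canonical section. Its divisor $R'$ is supported in $R$.

\emph{The class of $R'$.} Take a family over a curve as in Lemma~\ref{lem-curve}. The degree of $\det\cS^-$ is linear in $e$, and it vanishes for $e=v$ since $\cS^-$ has rank zero. For $e=w$ we have
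\[\ch(\cA^\vee)=(3-3L)+(H+\tfrac32L-\tfrac12P)[\mathrm{pt}].\]
We use $\ch(\Lambda^2)=\frac12(\ch^2-\psi^2\ch)$, where $\psi^2$ multiplies the part of codimension $i$ by $2^i$. The coefficient of $[\mathrm{pt}]$ in $\ch(\Lambda^2\cA^\vee)$ is
\[(3H+\tfrac92L-\tfrac92P)-(2H+6L-4P)=w,\]
and $\chi(w)=0$. Also $\det\Lambda^2\cV=(\det\cV)^{-1}$, because $\cV$ has rank zero. So $\det\cS^-$ and $\det\cV$ have the same degree. That is, $R'$ and $R$ have the same degree on every such curve.

\emph{Stable fixed points.} Let $A$ be stable, with an isomorphism $\varphi\colon A\to\sD A$. Then $\varphi$ spans $\Hom(A,\sD A)$, so it lies in $H^0(\cS_A^\epsilon)$ for one sign $\epsilon$. Composition with $\varphi$ gives
\[\Ext^1(A,A)\cong H^1(\cS^+_A)\oplus H^1(\cS^-_A).\]
The obstruction to extending $\varphi$ along $\eta\in\Ext^1(A,A)$ is $\varphi\circ\eta+\sD\eta\circ\varphi$. This is twice the component of $\varphi\circ\eta$ in $H^1(\cS^\epsilon_A)$.

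If $\epsilon=+$, the tangent space to the fixed locus in $M$ is $H^1(\cS_A^-)$. It vanishes, since $H^0(\cS_A^-)=0$ and $\cS^-$ has rank zero. So there are finitely many such points in $M$, and the general fibre $M_c$ contains none.

The stable points with $\epsilon=-$ are exactly the stable points of $R'$. At such a point $H^1(\cS_A^-)$ has dimension one. The differential of the local equation of $R'$ is the obstruction map, which is surjective. So $R'$ is smooth along the stable locus, and the same holds for $R'_c$.

\emph{Conclusion.} On the stable locus of $M_c$, the divisor $R_c-R'_c$ is effective. It has degree zero on a general complete intersection curve, which avoids the strictly semistable surface. So it is zero. Hence $R_c$ is reduced and pointwise fixed, and it contains all stable fixed points. It also contains all strictly semistable points, since these have a factor $I_n$.
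\end{proof}

\subsection{The double cover}

\begin{proof}[Proof of Theorem \ref{main9}]
Let $q\colon M_c\to Q$ be the quotient by $\sD$. It is a double cover of a normal projective fivefold.

Since $-K_{M_c}\sim3\lambda$, we have $\sD^*\lambda\cong\lambda$. The fixed locus $R_c$ is an ample divisor, so it is connected. We can therefore lift $\sD$ to an involution of $\lambda$ that is trivial over all fixed points. Then $\lambda=q^*\mathcal{L}$ for an ample line bundle $\mathcal{L}$ on $Q$. The Hurwitz formula gives
\[q^*K_Q=K_{M_c}-R_c\sim-6\lambda .\]
So $K_Q\sim_{\mathbb{Q}}-6\mathcal{L}$, and $Q$ has log terminal singularities \cite[Proposition 5.20]{KM}.

By Kawamata--Viehweg vanishing, $\chi(\mathcal{L}^t)=0$ for $t=-1,\dots,-5$, and $\chi(\cO_Q)=1$. Hence $\chi(\mathcal{L}^t)=\binom{t+5}{5}$. This gives $c_1(\mathcal{L})^5=1$ and $h^0(\mathcal{L})=6$. By the theorem of Kobayashi and Ochiai \cite[Theorem 1.1]{KO}, we have $(Q,\mathcal{L})\cong(\PP^5,\cO(1))$.

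The branch divisor $\mathcal{B}_c$ satisfies $q^*\mathcal{B}_c=2R_c\sim6\lambda$, so it is a sextic. It is smooth outside the image of the singular locus of $M_c$, which has dimension at most two. Hence it is irreducible. This proves (1). Part (2) follows from Proposition~\ref{prop-fixed} and the description of the complement of $R$. Part (3) is contained in Proposition~\ref{prop-fano}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-inst}]
The component $\mathcal{I}_3$ is obtained in \cite{Fae} by deforming the sheaves $E'=\ker(E_0\to\cO_n)$. Here $E_0$ is an instanton bundle of charge two that is trivial on the line $n$. Since $c_2(E')=c_2(E_0)+n$, the component dominates $J_3$.

The object $\mathrm{L}_\cO E'$ is an extension of $E_0$ by $I_n$, so it lies in $\cP(0)$. By openness of semistability, $\mathrm{L}_\cO E\in\cP(0)$ for general $E\in\mathcal{I}_3$. By \cite[Section 3]{Kuz12}, this object is a simple bundle in an exact sequence
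\[0\to E\to\mathrm{L}_\cO E\to\cO_Y\to0,\]
and its map to $\cO_Y$ is unique up to scalar. So it determines $E$, and it lies in $R$.

Simple strictly semistable objects of class $3v$ depend on at most $2+5+1=8$ parameters. Hence $\mathrm{L}_\cO E$ is stable for general $E$. So $\mathcal{I}_3$ is birational over $J_3$ to a component of $R$ that dominates $J_3$. For general $c$, the divisor $R_c\cong\mathcal{B}_c$ is irreducible, and the claim follows.
\end{proof}

\end{document}
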